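\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\calA{\mathcal{A}}
\newcommand\loc{\mathrm{loc}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\sym{\operatorname{sym}}
\newcommand\res{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large The low volume fraction limit of elastic two-well energies\\ in arbitrary dimension}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the $\Gamma$-limit of a singularly perturbed two-well energy of geometrically linear elasticity, when the volume fraction of one phase vanishes and the surface energy is critically scaled. The result holds in every dimension, for every transformation strain and for every growth exponent $p\in(1,\infty)$. The limit is a Griffith-type functional on $SBD$ whose jumps are parallel to the twin planes and have prescribed direction and sign. This extends the planar scalar theorem of Conti, Diermeier and Zwicknagl. The same limit arises from a frame-indifferent model with small transformation strain. The main step is a density theorem which preserves the constraints on the jumps.
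\end{abstract}

\section{Introduction}
Let $n\ge2$, $p\in(1,\infty)$ and $A\in\R^{n\times n}_{\rm sym}\setminus\{0\}$, and let $W$ be convex with $\frac1C|\xi|^p\le W(\xi)\le C|\xi|^p$. A mixture of two variants of martensite in a bounded Lipschitz domain $\Omega\subset\R^n$ is described by the energy
\[
\int_\Omega\min\{W(e(v)+\theta A),\,W(e(v)-(1-\theta)A)\}\,dx+\eps|D^2v|(\Omega),
\]
where $e(v):=\sym\nabla v$ and $\theta$ is the volume fraction of the minority variant. We study the regime $\eps=\sigma\theta^p$, $\theta\to0$, with $\sigma>0$ fixed. For $p$-homogeneous $W$, setting $v=\theta(u-Ax)$ and dividing by $\theta^p$ leads to the functional \eqref{eq:Etheta} below.

To impose boundary data we fix a bounded open set $\Omega'\supset\Omega$ and a map $u_0\in C^\infty(\R^n;\R^n)$, and put $\Gamma_D:=\Omega'\cap\partial\Omega$. We assume that every point of $\partial\Omega$ has a neighbourhood $O$ and a vector $d$ such that
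\begin{equation}\label{eq:geom}
(O\cap\overline\Omega)+td\subset\Omega',\qquad (O\cap\overline{\Gamma_D})+td\subset\Omega'\setminus\overline\Omega\qquad\text{for all small }t>0.
\end{equation}
This covers every Lipschitz domain with $\Gamma_D=\partial\Omega$ or $\Gamma_D=\emptyset$, and a cube with data on any union of faces. We set
\begin{equation}\label{eq:Etheta}
E_\theta(u):=\int_\Omega\min\Big\{W(e(u)),\,W\Big(e(u)-\frac A\theta\Big)\Big\}\,dx+\sigma\theta|D^2u|(\Omega\cup\Gamma_D)
\end{equation}
for $u$ in
\[
\calA:=\{u\in W^{1,p}(\Omega';\R^n):\ \nabla u\in BV(\Omega'),\ u=u_0\text{ in }\Omega'\setminus\Omega\},
\]
and $E_\theta:=\infty$ otherwise. All tensors carry the Euclidean norm.

The strain $A$ is {\em compatible} if $A=a\odot b:=\sym(a\otimes b)$ for some vectors $a,b$. After rescaling $\theta$ and $\sigma$ we then assume $|a|=|b|=1$. There are two twin planes, with normals $a$ and $b$, which coincide if $a=\pm b$. For $U\subset\R^n$ open let
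\begin{multline*}
X(U):=\{u\in SBD_\loc(U):\ e(u)\in L^p(U),\ \Hn(J_u)<\infty,\\
[u]\odot\nu_u\in(0,\infty)A\ \ \Hn\text{-a.e. on }J_u\}.
\end{multline*}
A function in $X(U)$ thus jumps by positive multiples of $a$ across surfaces with normal $b$, and by positive multiples of $b$ across surfaces with normal $a$. It does not jump if $A$ is incompatible. The limit functional is
\begin{equation}\label{eq:E}
E(u):=\int_\Omega W(e(u))\,dx+2\sigma\Hn(J_u)
\end{equation}
for $u\in\calA_0:=\{u\in X(\Omega'):u=u_0\text{ in }\Omega'\setminus\Omega\}$, and $E:=\infty$ otherwise.

We treat at the same time the {\em scalar model}. There $u$ and $u_0$ are real-valued, $A=b$ is a unit vector, and $e(u)$, $SBD$ and $[u]\odot\nu_u$ stand for $\nabla u$, $SBV$ and $[u]\nu_u$.

\begin{theorem}\label{th:main}
Let $\theta_k\to0$. The following holds in the vectorial model, for every $A\ne0$, and in the scalar model.
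\begin{itemize}
\item[(i)] {\em Compactness.} If $E_{\theta_k}(u_k)$ and $\|u_k\|_{L^1(\Omega)}$ are bounded, then a subsequence converges in $L^p_\loc(\Omega')$ to some $u\in\calA_0$. If $\Gamma_D=\partial\Omega$, the $L^1$ bound follows from the energy bound.
\item[(ii)] {\em Lower bound.} If $u_k\to u$ in $L^1_\loc(\Omega')$, then $E(u)\le\liminf_kE_{\theta_k}(u_k)$.
\item[(iii)] {\em Upper bound.} For every $u\in\calA_0\cap L^p(\Omega)$ there are $u_k\in\calA$ with $u_k\to u$ in $L^p(\Omega)$ and $E_{\theta_k}(u_k)\to E(u)$.
\end{itemize}
In particular, $E_\theta$ $\Gamma$-converges to $E$ in $L^p(\Omega)$. If $\Hn$-almost no point of $\Gamma_D$ has a tangent plane parallel to a twin plane, the same holds with $|D^2u|(\Omega)$ in place of $|D^2u|(\Omega\cup\Gamma_D)$.
\end{theorem}

If $\Gamma_D=\partial\Omega$, then $\calA_0\subset L^p(\Omega)$ by Lemma \ref{lem:Lp}, so the $\Gamma$-convergence also holds in $L^1(\Omega)$. The $\Gamma$-limit of Conti, Diermeier and Zwicknagl \cite{CDZ} is the scalar case with $\Omega=(0,1)^2$, $\Omega'=(-1,1)\times(0,1)$, $u_0=x_2$, $b=e_2$ and $W(\xi)=|\xi_1|^p+|\xi_2|^p$. There the $L^1$ bound in (i) and the $L^p$ condition in (iii) follow from Poincar\'e's inequality in $x_1$.

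The same limit arises from finite elasticity. For the deformation $x+\kappa\theta u(x)$ and the wells $K_\kappa:=SO(n)\cup SO(n)(I+\kappa a\otimes b)$ we define, on $\calA$,
\[
F_{\theta,\kappa}(u):=\frac1{\kappa^2\theta^2}\int_\Omega\dist^2(I+\kappa\theta\nabla u,K_\kappa)\,dx+\sigma\theta|D^2u|(\overline\Omega).
\]
\begin{theorem}\label{th:nonlin}
Let $A=a\odot b$, $p=2$, $W(\xi)=|\xi|^2$ and $\Gamma_D=\partial\Omega$. Let $\theta_k\to0$ and $\kappa_k\to0$, with no relation between the rates. Then sequences with bounded $F_{\theta_k,\kappa_k}$ are precompact in $L^1(\Omega)$, and $F_{\theta_k,\kappa_k}$ $\Gamma$-converges to $E$ in $L^1(\Omega)$.
\end{theorem}

We do not obtain the limit for fixed $\kappa$. In that case the two twins have different linearized strains, and our density argument does not apply.

The scalar model goes back to Kohn and M\"uller \cite{KM}. Scaling laws for small volume fraction are proved in \cite{Conti,Zw}. For scaling laws in geometrically linear elasticity see \cite{CDMZ,CM}. Apart from \cite{CDZ}, the closest earlier work is Diermeier's thesis \cite{Di}, which also studies a planar geometrically linear model in the present regime. We claim no novelty for the form of the planar limit or for the planar lower bound. To our knowledge, recovery sequences in the vectorial model were available only for limits with additional regularity, and the full $\Gamma$-limit was open even for $n=2$. A different regime, with macroscopic phases and flat interfaces, is treated in \cite{CS,DF}. In \cite{DF} thin layers of one phase also produce jumps, which are locally constant on hyperplanes. Linearization for wells approaching the identity is studied in \cite{Schmidt}.

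The main difficulty is density. The approximation theorems for $SBD$ in \cite{Cha,Cri} do not preserve constraints on the jump, and \cite{CCF} concerns the different constraint of non-interpenetration. The argument of \cite{CDZ} uses an $L^p$ bound on the full approximate gradient, which is not available here. We replace it by a local approximation by laminates, Proposition \ref{prop:local}. Its error constant is independent of the size of the jump set, and the number of layers is linear in that size. It can be viewed as a quantitative version of the classification of the solutions of $Eu=\mu A$ in \cite{DM,DR}. From \cite{CDZ} we take the construction of thin layers in Proposition \ref{prop:rec} and the idea of treating the flat part of the jump set separately. Diagonal slices, which we use in Section \ref{sec:two}, were applied to the planar model in \cite{CDMZ}. Crossing twins are removed by the branching construction of \cite{KM}.

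Section \ref{sec:not} collects preliminaries. Parts (i) and (ii) of Theorem \ref{th:main} are proved in Section \ref{sec:lb}, part (iii) in Section \ref{sec:ub}, and Theorem \ref{th:nonlin} in Section \ref{sec:nl}.

\section{Notation and basic facts}\label{sec:not}
We write $Q_r(x):=x+(-r,r)^n$, $Q_r:=Q_r(0)$ and $p':=p/(p-1)$. Subsequences are not relabeled. A rigid motion is an affine map with skew-symmetric gradient.

We use the following facts from \cite{ACD,AFP,Temam}. For $u\in BD$ the symmetrized distributional gradient decomposes as
\[
Eu=e(u)\mathcal L^n+E^su,\qquad E^su=[u]\odot\nu_u\,\Hn\res J_u+E^cu.
\]
For $\xi\neq0$ and almost every line in direction $\xi$, the slice $t\mapsto u(x+t\xi)\cdot\xi$ is in $BV$. Its absolutely continuous derivative is $e(u)\xi\cdot\xi$, and it jumps by $([u]\cdot\xi)\operatorname{sign}(\nu_u\cdot\xi)$ at the points of $J_u$. The Cantor parts of the slices integrate to $E^cu\,\xi\cdot\xi$, and the number of points of $J_u$ on the lines integrates to $\int_{J_u}|\nu_u\cdot\xi|\,d\Hn$. In particular, if $u\in X(U)$ and $A\xi\cdot\xi>0$, almost every slice is the sum of a nondecreasing step function and a primitive of $e(u)\xi\cdot\xi$.

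On a cube, Korn's inequality bounds the $W^{1,p}$ distance of $u$ from the rigid motions by $C\|Eu\|_{L^p}$. The $L^1$ distance is bounded by $C|Eu|$, and $BD$ embeds compactly into $L^1$.

Lemma \ref{lem:Lp} and Proposition \ref{prop:lb} are proved for the vectorial model. Their scalar versions follow by applying them on $U\times(0,1)$ to $u(x)e_{n+1}$, with the strain $b\odot e_{n+1}$.

\begin{lemma}\label{lem:Lp}
Let $u_k\in L^1_\loc(U;\R^n)$ satisfy $Eu_k=f_k+\mu_kA$, with Radon measures $\mu_k\ge0$ and $f_k$ bounded in $L^p(U)$. Assume that $\int u_k\cdot\varphi$ is bounded for every test function $\varphi$. Then $(u_k)$ is bounded in $BD_\loc(U)$ and precompact in $L^p_\loc(U)$. In particular $X(U)\subset L^p_\loc(U)$.
\end{lemma}
\begin{proof}
Testing the equation with $\varphi A$, $\varphi\ge0$, bounds $\mu_k$ locally. Hence $u_k$ is bounded in $BD$ on every cube compactly contained in $U$, up to rigid motions, and these are bounded by assumption. It remains to show that $|u_k|^p$ is locally equi-integrable.

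Fix $\xi$ with $A\xi\cdot\xi\ne0$; such vectors span $\R^n$. For small $\delta$ choose nonnegative $\phi^+\in C_c^\infty((0,\delta))$ and $\phi^-\in C_c^\infty((-\delta,0))$ with integral one, and put
\[
g_k^\pm(x):=\int\phi^\pm(t)\,u_k(x+t\xi)\cdot\xi\,dt,\qquad h_k(x):=\int_{-\delta}^\delta|f_k|(x+t\xi)\,dt.
\]
The slices are monotone up to a primitive of $f_k\xi\cdot\xi$. Therefore, on any given compact set,
\begin{equation}\label{eq:squeeze}
|u_k\cdot\xi|\le|g_k^+|+|g_k^-|+Ch_k,\qquad\|h_k\|_{L^p}\le C\delta.
\end{equation}
If $A\xi\cdot\eta=0$, then $\partial_\eta(u_k\cdot\xi)=2f_k\xi\cdot\eta-\partial_\xi(u_k\cdot\eta)$. These $\eta$ span $\R^n$ together with $\xi$. Integrating by parts in $t$, we see that a bound on $u_k$ in $L^s_\loc$, $s\le p$, gives a local bound on $g_k^\pm$ in $W^{1,s}$. By \eqref{eq:squeeze} and the Sobolev embedding, $s$ improves to $\min\{p,sn/(n-1)\}$, and after finitely many steps $s=p$. Then $g_k^\pm$ is locally precompact in $L^p$ for each $\delta$, and \eqref{eq:squeeze} gives equi-integrability.
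\end{proof}

\section{Compactness and lower bound}\label{sec:lb}
The next statement allows an error $q_k$ which is only small in $L^1$, as needed in Section \ref{sec:nl}.

\begin{proposition}\label{prop:lb}
Let $U$ be bounded and open, $\theta_k\to0$, and $u_k\in W^{1,1}(U;\R^n)$ with $u_k\to u$ in $L^1_\loc(U)$ and $\sup_k\theta_k|D^2u_k|(U)<\infty$. Assume that
\begin{equation}\label{eq:dec}
e(u_k)=\theta_k^{-1}\chi_kA+f_k+q_k,
\end{equation}
where $\chi_k:U\to\{0,1\}$, $f_k\rightharpoonup f$ in $L^p(U)$ and $q_k\to0$ in $L^1(U)$. Then $u\in X(U)$, $e(u)=f$, and
\[
2\Hn(J_u)\le\liminf_k\theta_k|D^2u_k|(U).
\]
\end{proposition}
\begin{proof}
{\em Step 1: Identification of $Eu$.} Testing \eqref{eq:dec} shows that $\theta_k^{-1}\chi_k$ is bounded in $L^1_\loc$. Hence $Eu=f+\mu A$ with a Radon measure $\mu\ge0$. Passing to a subsequence, we assume that the lower limit in the statement is a limit, and that $\theta_k|D^2u_k|$ converges weakly-$*$ to a measure $\lambda$.

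{\em Step 2: A phase indicator.} Fix an open set $V\subset\subset U$ and $\eta\in(0,1/4)$. Choose $s_k\to0$ with $(\theta_k^{1/p'}+\|q_k\|_{L^1})/s_k\to0$, and let $\rho_k$ be a standard mollifier on the scale $s_k\theta_k$. Put
\[
v_k:=u_k*\rho_k,\quad g_k:=\chi_k*\rho_k,\quad \hat g_k:=\min\{\max\{g_k,\eta\},1-\eta\},\quad h_k:=f_k+q_k.
\]
For $m\in\R^n$ define the tensor $T(m)_{ijl}:=m_jA_{il}+m_lA_{ij}-m_iA_{jl}$. Since $T$ is linear and injective, $|T(\cdot)|$ is a norm. The identity $\partial_j\partial_lv_i=\partial_je_{il}(v)+\partial_le_{ij}(v)-\partial_ie_{jl}(v)$ and \eqref{eq:dec} give
\[
|\theta_kD^2v_k-T(\nabla g_k)|\le C\theta_k|h_k*\nabla\rho_k|.
\]
The set $V\cap\{g_k>\eta\}$ has measure at most $C\theta_k/\eta$. By H\"older's inequality, the integral of the right-hand side over this set is at most $C_\eta(\theta_k^{1/p'}+\|q_k\|_{L^1})/s_k$. Therefore
\begin{equation}\label{eq:varg}
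\limsup_k\int_V|T(\nabla\hat g_k)|\,dx\le\lambda(\overline V).
\end{equation}
Next,
\[
\theta_k^{-1}(\chi_k-g_k)A=(e(u_k)-e(v_k))-(h_k-h_k*\rho_k).
\]
The first bracket has $L^1(V)$ norm at most $Cs_k\theta_k|D^2u_k|(U)\to0$. The second tends to zero in $L^1(V\cap\{\chi_k=1\})$, since the measure of this set tends to zero. It follows that $V\cap\{\chi_k=1,\ g_k<1-\eta\}$ has measure $o(\theta_k)$. Hence
\begin{equation}\label{eq:out}
e(u_k)=f_k+\tilde q_k\quad\text{in }V\cap\{g_k<1-\eta\},\qquad\tilde q_k\to0\text{ in }L^1(V).
\end{equation}

{\em Step 3: Slicing.} Let $\Xi$ be the set of $\xi$ with $A\xi\cdot\xi\ne0$ and $|\xi\cdot m|\le|T(m)|$ for all $m$. It is dense in the dual unit ball of $|T(\cdot)|$. Fix $\xi\in\Xi$. After extracting a subsequence, $u_k\to u$, $g_k\to0$ and $\tilde q_k\to0$ in $L^1(V\cap L)$ for almost every line $L$ in direction $\xi$.

On such a line consider any subsequence along which
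\[
Y_k:=\int_{V\cap L}\big(|f_k|^p+|\partial_\xi\hat g_k|\big)\,dt
\]
is bounded. We may assume that the sets $\{g_k\ge1-\eta\}$ converge in $V\cap L$, in the sense of Kuratowski, to a set $Z$. In every neighbourhood of a point of $Z$, for large $k$, the function $\hat g_k$ passes from $\eta$ to $1-\eta$ and back. Thus
\[
2(1-2\eta)\#Z\le\liminf_k\int_{V\cap L}|\partial_\xi\hat g_k|\,dt.
\]
By \eqref{eq:out}, the slice of $u$ is locally in $W^{1,p}$ outside $Z$, and its derivative there is the weak limit of $f_k\xi\cdot\xi$. So the slice has no Cantor part and jumps only in $Z$. For $M>0$ we also get
\[
\int_{V\cap L}(e(u)\xi\cdot\xi+M)_+\,dt\le\liminf_k\int_{V\cap L}(f_k\xi\cdot\xi+M)_+\,dt.
\]
For each of the two inequalities we choose, on each line, a subsequence realizing the lower limit of its right-hand integral plus $\eps Y_k$. We then integrate over the lines with Fatou's lemma and let $\eps\to0$. Using \eqref{eq:varg}, and that $[u]\cdot\xi\ne0$ on $J_u$ by Step 1, we obtain $E^cu\,\xi\cdot\xi=0$ in $V$ and
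\begin{gather}
2(1-2\eta)\int_{J_u\cap V}|\nu_u\cdot\xi|\,d\Hn\le\lambda(\overline V),\label{eq:sl1}\\
\int_V(e(u)\xi\cdot\xi+M)_+\,dx\le\int_V(f\xi\cdot\xi+M)\,dx+CM^{1-p}.\label{eq:sl2}
\end{gather}

{\em Step 4: Conclusion.} Changing the signs of $u_k$ and $A$ if necessary, we can pick $\xi\in\Xi$ with $A\xi\cdot\xi>0$. Then $\mu$ has no Cantor part. Letting $M\to\infty$ in \eqref{eq:sl2} gives $\int_V(e(u)-f)\xi\cdot\xi\le0$. So $\mu$ has no absolutely continuous part either, and $e(u)=f$.

Since $V$ and $\eta$ are arbitrary, \eqref{eq:sl1} gives $2|\nu_u\cdot\xi|\Hn\res J_u\le\lambda$ for all $\xi\in\Xi$. Taking the supremum over a countable dense subset, $2|T(\nu_u)|\Hn\res J_u\le\lambda$. By Step 1, $[u]\odot\nu_u$ is a positive multiple of $A$. Either $J_u$ is negligible, or $A=a\odot b$ and $\nu_u\in\{\pm a,\pm b\}$. In the second case $T(b)=a\otimes b\otimes b$ and $T(a)=b\otimes a\otimes a$, so $|T(\nu_u)|=1$.
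\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, (i) and (ii)]
Let $u_k$ have bounded energy. Let $\chi_k$ be the indicator of the subset of $\Omega$ where the second term in the minimum in \eqref{eq:Etheta} is the smaller one, and put $f_k:=e(u_k)-\theta_k^{-1}\chi_kA$. The elastic energy equals $\int_\Omega W(f_k)$, so $f_k$ is bounded in $L^p(\Omega')$. Both assertions follow from Lemma \ref{lem:Lp}, Proposition \ref{prop:lb} with $U=\Omega'$, and the convexity of $W$.

If $\Gamma_D=\partial\Omega$, then $\int_\Omega e(u_k)=\int_\Omega e(u_0)$, which bounds $\theta_k^{-1}\int\chi_k$. Thus $u_k-u_0$ has zero trace and its strain is bounded in $L^1$, so it is bounded in $L^1$.

If only $|D^2u_k|(\Omega)$ enters the energy, we apply Proposition \ref{prop:lb} in $\Omega$. Its Step 1 remains valid in $\Omega'$, so a jump of $u$ on $\Gamma_D$ satisfies $[u]\odot\nu_u\in(0,\infty)A$. Under the assumption on the tangent planes, $Eu$ therefore does not charge $\Gamma_D$.
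\end{proof}

\section{Upper bound}\label{sec:ub}
Let $H$ be the indicator of $(0,\infty)$. The {\em twin pairs} are $(a,b)$ and $(b,a)$. In the scalar model the only one is $(1,b)$, and for incompatible $A$ there is none. We call $v$ {\em regular} if
\begin{equation}\label{eq:reg}
v=v_0+\sum_{j=1}^N\zeta_j\,H(x\cdot\nu_j-t_j)\,a_j,
\end{equation}
where $(a_j,\nu_j)$ are twin pairs, $t_j\in\R$, $v_0$ is smooth on $\R^n$, $\zeta_j\in C_c^\infty(\R^n;[0,\infty))$, and $v_0=u_0$, $\zeta_j=0$ near $\overline{\Gamma_D}$. The {\em plates} and the {\em area} of this representation are
\[
P_j:=\supp\zeta_j\cap\{x\cdot\nu_j=t_j\},\qquad S(v):=\sum_j\Hn(P_j).
\]
The area is upper semicontinuous in $(\nu_j,t_j)$, because the supports are compact. We say that $v_k$ {\em approximates} $u$ if $v_k\to u$ and $e(v_k)\to e(u)$ in $L^p(\Omega)$.

\begin{theorem}[Density]\label{th:dens}
Every $u\in\calA_0\cap L^p(\Omega)$ is approximated by regular functions $v_k$ with pairwise disjoint plates and $\limsup_kS(v_k)\le\Hn(J_u)$.
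\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:transl}, Proposition \ref{prop:int} and Lemma \ref{lem:cut} below, in this order, and take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, (iii)]
If $v$ is regular with disjoint plates, Proposition \ref{prop:rec} with $(a_j^k,\nu_j^k)=(a_j,\nu_j)$ gives $u_k\to v$ in $L^p(\Omega)$ with
\[
\limsup_kE_{\theta_k}(u_k)\le\int_\Omega W(e(v))\,dx+2\sigma S(v).
\]
We conclude by Theorem \ref{th:dens}, a diagonal argument and (ii).
\end{proof}

In the proofs of Lemma \ref{lem:cut} and Propositions \ref{prop:local} and \ref{prop:int} we normalize $A$. If $a$ and $b$ are linearly independent, choose an invertible matrix $B$ with $B^Ta=e_1$ and $B^Tb=e_2$, and replace $u$ by $B^Tu(B\,\cdot)$. Then $A$ becomes $e_1\odot e_2$. Since $|a|=|b|=1$, the areas of surfaces with normal $a$ and with normal $b$ change by the same factor $|\det B|^{-1}$. If $a=\pm b$, a rotation and possibly a change of sign of $u$ give $A=e_1\otimes e_1$. In the scalar model we take $b=e_1$.

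\subsection{Functions with finitely many plates}
\begin{proposition}\label{prop:rec}
Let $v$ be regular with pairwise disjoint plates, let $\theta_k\to0$, and let $(a_j^k,\nu_j^k)\to(a_j,\nu_j)$ be pairs of unit vectors. Then for large $k$ there are $u_k\in\calA$ and disjoint sets $\Lambda_1^k,\dots,\Lambda_N^k$, whose union $\Lambda^k$ has measure $O(\theta_k)$, such that
\begin{itemize}
\item[(a)] $u_k\to v$ and $e(u_k)\chi_{\Omega\setminus\Lambda^k}\to e(v)$ in $L^p(\Omega)$;
\item[(b)] $|\nabla u_k|\le C$ in $\Omega\setminus\Lambda^k$, and $|\nabla u_k-\theta_k^{-1}a_j^k\otimes\nu_j^k|\le C$ in $\Omega\cap\Lambda_j^k$;
\item[(c)] $\limsup_k\theta_k|D^2u_k|(\Omega\cup\Gamma_D)\le2S(v)$.
\end{itemize}
\end{proposition}
\begin{proof}
With $\tau_j^k(x):=x\cdot\nu_j^k-t_j$ we set, in $\Omega$,
\[
u_k:=v_0+\sum_j\min\{\zeta_j,\theta_k^{-1}(\tau_j^k)_+\}\,a_j^k,\qquad\Lambda_j^k:=\{0<\tau_j^k<\theta_k\zeta_j\}.
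\]
Then $u_k=u_0$ near $\overline{\Gamma_D}$. For large $k$ the set $\Lambda_j^k$ lies in any given neighbourhood of $P_j$. So these sets are disjoint, and (a) and (b) follow.

For (c) we drop the indices and write
\[
\theta\min\{\zeta,\theta^{-1}\tau_+\}=\tau_+-(\tau-\theta\zeta)_+.
\]
The gradient of this function jumps by $\nu$ on the plane $\{\tau=0\}$, and by $-(\nu-\theta\nabla\zeta)$ on $\{\tau=\theta\zeta\}$, which is a graph of slope $O(\theta)$ over the plane. At points of the plane where $\zeta=0$ we have $\nabla\zeta=0$. There the two surfaces meet and the jumps cancel. The total variation of the Hessian is therefore at most $2\Hn(\supp\zeta\cap\{\tau=0\})+C\theta$.
\end{proof}

Where two layers cross, the strain is close to $2A/\theta$, and for $p\ge2$ this is not negligible. The next lemma removes crossings.

\begin{lemma}\label{lem:cut}
Every regular $v$ is approximated by regular functions $v_k$ with pairwise disjoint plates and $\limsup_kS(v_k)\le S(v)$.
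\end{lemma}
\begin{proof}
Parallel plates can be separated by a small change of the $t_j$. So let $A=e_1\odot e_2$, and let $D$ be the finite set of those $t_j$ with $\nu_j=e_2$. It suffices to approximate each term $\zeta H(x_1-s)e_2$ by a regular sum whose plates have normal $e_1$ and stay away from $\{x_2\in D\}$. We take $s=0$.

Fix $\beta\in(2^{-p/(p-1)},1/2)$ and $\gamma\in C_c^\infty((-1,1);[0,1])$ with $\gamma=1$ on $[-\beta,\beta]$. For small $\ell>0$ put
\[
\ell_i:=\beta^i\ell,\qquad\gamma_i(x_2):=\sum_{t\in D}\gamma((x_2-t)/\ell_i).
\]
Then $\gamma_{i+1}\le\gamma_i$, and the $\gamma_i'$ have disjoint supports. For $\omega>0$ let $h$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\omega,\infty)$, and strictly increasing in between. For an integer $M\geq 1$ set $H_i:=2^{-i}\lceil2^ih\rceil$ for $0\le i<M$, and $H_M:=h$. Thus $H_0=H$, and for $i<M$ the function $H_i$ is a nondecreasing step function with $2^i$ jumps. We replace $H(x_1)$ by
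\begin{align*}
\Theta(x)&:=H_0(x_1)+\sum_{i=0}^{M-1}\gamma_i(x_2)(H_{i+1}-H_i)(x_1)\\
&=(1-\gamma_0)H_0+\sum_{i=1}^{M-1}(\gamma_{i-1}-\gamma_i)H_i+\gamma_{M-1}h.
\end{align*}
By the second expression, $\zeta\Theta e_2$ has the required form, and the area increases by at most $C\sum_i2^i\ell_{i-1}\le C\ell$. Moreover $|\Theta-H|\le\chi_{\{0\le x_1\le\omega\}}$. Since $|H_{i+1}-H_i|\le2^{-i}\chi_{[0,\omega]}$, the first expression shows that the approximate gradient satisfies
\[
\int_{\supp\zeta}|\nabla\Theta|^p\,dx\le C\omega\sum_i2^{-ip}\ell_i^{1-p}+C\ell_{M-1}\|h'\|_{L^p}^p\le C\omega\ell^{1-p}+C\beta^M\|h'\|_{L^p}^p.
\]
We let first $M\to\infty$, then $\omega\to0$, and finally $\ell\to0$.
\end{proof}

\subsection{Density}
We begin with the local statement, for normalized compatible $A$. We call $u$ {\em $\delta$-flat} in $Q_R$ if $\Hn((J_u\setminus\Sigma)\cap Q_R)\le\delta$ for some graph $\Sigma=\{x\cdot\nu=\gamma\}$. Here $\nu$ is the normal of a twin plane, and $\gamma$ is a $C^1$ function of the remaining coordinates with $|\gamma|+|\nabla\gamma|\le\delta$.

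\begin{proposition}[Local approximation]\label{prop:local}
There are $R\ge6$, $\delta_0>0$ and $C$, depending only on $n$ and $p$, with the following property. For every $u\in X(U)$ with $\overline{Q_R}\subset U$ there are $\Psi\in W^{1,p}(Q_1)$ and
\[
w=w_0+\sum_{j=1}^N\zeta_jH(x\cdot\nu_j-t_j)a_j,
\]
with $w_0$ Lipschitz, $(a_j,\nu_j)$ twin pairs, and $\zeta_j$ affine and nonnegative on $Q_1$, such that $N\le C\Hn(J_u\cap Q_R)$ and
\begin{equation}\label{eq:local}
\|e(w)\|_{L^p(Q_1)}+\|u-w-\nabla\Psi\|_{L^p(Q_1)}+\|\Psi\|_{L^p(Q_1)}\le C\|e(u)\|_{L^p(Q_R)}.
\end{equation}
If $u$ is $\delta_0$-flat in $Q_R$, one can achieve \eqref{eq:local} with $N\le1$.
\end{proposition}

The potential $\Psi$ is only needed for $A=e_1\otimes e_1$. In the other cases $\Psi=0$, and in the scalar model all terms containing it are omitted.

Throughout the proof we put $f:=e(u)$ and $\eps:=\|f\|_{L^p(Q_R)}$, and we write $g\approx h$ if $\|g-h\|_{L^p(Q_R)}\le C\eps$. By Lemma \ref{lem:Lp}, $u\in L^p(Q_R)$. We are free to subtract rigid motions from $u$.

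We repeatedly select a segment from a family of parallel segments in $Q_R$ whose parameters range in a set of fixed positive measure. Suppose that finitely many functions $g\approx0$ are given. By Fubini's theorem and Chebyshev's inequality there is a {\em good} segment. This means that the slicing properties hold on it, that $f$ and the given functions have $L^p$ norm at most $C\eps$ on it, and that it contains at most $C\Hn(J_u\cap Q_R)$ points of $J_u$. In the flat case we also require that it avoids $J_u\setminus\Sigma$, which excludes parameters of measure at most $C\delta_0$.

In the scalar model this already proves the proposition. Poincar\'e's inequality on the sections $\{x_1=\text{const}\}$ gives $u\approx F(x_1)$. On a good segment in direction $e_1$, the function $F$ is within $C\eps$ in $L^p$ of a nondecreasing step function $w$ with the required number of jumps.

\subsubsection{Constructions: two twin planes}\label{sec:two}
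\begin{proof}[Proof of Proposition \ref{prop:local} for $A=e_1\odot e_2$]
Write $x=(x_1,x_2,z)$ and $u=(u_1,u_2,u')$. For $n=2$ the terms containing $z$ or $u'$ are absent.

{\em Step 1: Approximate form of $u$.} All entries of $Eu$ except the off-diagonal entries with indices $1,2$ are in $L^p$. We apply Korn's inequality to $(u_1,u')$ on the sections $\{x_2=\text{const}\}$, and to $(u_2,u')$ on the sections $\{x_1=\text{const}\}$. This gives
\begin{align*}
u_1&\approx F(x_2)+\alpha(x_2)\cdot z,& u'&\approx V(x_2)-x_1\alpha(x_2)+Z(x_2)z,\\
u_2&\approx G(x_1)+\beta(x_1)\cdot z,& u'&\approx\tilde V(x_1)-x_2\beta(x_1)+\tilde Z(x_1)z,
\end{align*}
with $Z$, $\tilde Z$ skew-symmetric. Comparing the two expressions for $u'$, we find that $Z\approx\tilde Z\approx Z_0$ for a constant $Z_0$.

Let $\bar u'$ be the mean of $u'$ in $z$. Let $\Pi_i$ be the $L^2$-projection onto functions affine in $x_i$, which is bounded on $L^p$. Then $\bar u'\approx\Pi_i\bar u'$ for $i=1,2$, and hence
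\[
\bar u'\approx\Pi_1\Pi_2\bar u'=:c_0+c_1x_1+c_2x_2-x_1x_2\tau.
\]
It follows that $\alpha\approx x_2\tau-c_1$ and $\beta\approx x_1\tau-c_2$. After subtracting a rigid motion,
\begin{equation}\label{eq:form}
u=\big(F(x_2)+x_2\,\tau\cdot z,\ G(x_1)+x_1\,\tau\cdot z,\ -x_1x_2\tau\big)+\varrho,\qquad\varrho\approx0.
\end{equation}
Since $\partial_1\varrho_1=f_{11}$ and $\partial_2\varrho_2=f_{22}$, we also have $\sup_{x_1}|\varrho_1|\approx0$ and $\sup_{x_2}|\varrho_2|\approx0$.

{\em Step 2: Monotonicity.} By \eqref{eq:form} and the sign of the jump,
\[
F'(x_2)+G'(x_1)+2\tau\cdot z\ge2f_{12}-\partial_2\varrho_1-\partial_1\varrho_2
\]
in the sense of distributions. Choose $z_*\in\{-2,2\}^{n-2}$ with $\tau\cdot z_*=-2\sum_i|\tau_i|$, and a radial mollifier $\omega$ of radius one centred at $z_*$. We test with $\varphi(x_1)\psi(x_2)\omega(z)$, where $\varphi,\psi\in C_c^\infty((-R,R))$ are nonnegative with integral one. The right-hand side gives at least
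\[
-C\eps\big(\|\varphi\|_{p'}\|\psi\|_{p'}+\|\psi'\|_{p'}+\|\varphi'\|_{p'}\big).
\]
Since $\int\varphi=1$ and $\|\varphi\|_\infty\ge1/(2R)$,
\[
\|\varphi\|_{p'}^2\le\|\varphi\|_\infty^{2/p}\le C\|\varphi\|_\infty^{1+1/p}\le C\int\varphi^{1/p}|\varphi'|\le C\|\varphi'\|_{p'},
\]
and the same holds for $\psi$. Thus, with $K:=C\eps$,
\[
\Big(K\|\psi'\|_{p'}-\int F\psi'\Big)+\Big(K\|\varphi'\|_{p'}-\int G\varphi'\Big)+2\tau\cdot z_*\ge0.
\]
Let $c$ be the infimum of the first bracket over $\psi$, which is finite by this inequality. By homogeneity, both
\[
g(t):=F(t)-ct\qquad\text{and}\qquad g(t):=G(t)+(c+2\tau\cdot z_*)t
\]
satisfy $\int g\psi'\le K\|\psi'\|_{p'}$ for all nonnegative $\psi\in W_0^{1,p'}((-R,R))$.

The polar of the closed convex cone of nondecreasing functions in $L^p((-R,R))$ consists of the derivatives of such $\psi$, as one sees by testing with constants and Heaviside functions. By the Hahn--Banach theorem, both functions $g$ have distance at most $K$ from this cone. We obtain nondecreasing $F_0$ and $G_0$ with
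\begin{gather*}
u\approx\pi+F_0(x_2)e_1+G_0(x_1)e_2,\\
\pi(x):=\big((\tau\cdot z+c)x_2,\ (\tau\cdot z-c-2\tau\cdot z_*)x_1,\ -x_1x_2\tau\big).
\end{gather*}
Here $e(\pi)=k(z)A$ with $k(z):=2\tau\cdot(z-z_*)$. The choice of $z_*$ ensures that
\begin{equation}\label{eq:k}
|\nabla k|=2|\tau|\le k\le C|\tau|\qquad\text{on }(-1,1)^{n-2}.
\end{equation}

{\em Step 3: Reduction to finitely many jumps.} Among the segments
\[
\{(s+t,t,z):|t|<1\},\qquad s\in(2,4),\quad z\in(-1,1)^{n-2},
\]
choose a good one, with parameters $s_0,z_0$. The points of $J_u$ divide it into intervals. For a function $g$ on $(-1,1)$ let $g^*$ be equal, on each of these intervals, to the mean of $g$. The slice of $u$ in direction $e_1+e_2$ is within $C\eps$ of a function that is constant on each interval. Therefore
\[
\Theta(t):=F_0(t)+G_0(s_0+t)+k(z_0)t\qquad\text{satisfies}\qquad\|\Theta-\Theta^*\|_{L^p}\le C\eps.
\]
Each of the three summands $g$ is nondecreasing, so $|g(t)-g(t')|\le|\Theta(t)-\Theta(t')|$. Integrating over pairs of points in the same interval gives $\|g-g^*\|_{L^p}\le2\|\Theta-\Theta^*\|_{L^p}$. With $\iota(t):=t$ and \eqref{eq:k} we conclude that
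\[
\|F_0-F_0^*\|_{L^p((-1,1))}+|\tau|\,\|\iota-\iota^*\|_{L^p((-1,1))}\le C\eps.
\]
In the same way, a good segment of the form $\{(t,s+t,z):|t|<1\}$ gives a nondecreasing step function $G_1$ with $\|G_0-G_1\|_{L^p((-1,1))}\le C\eps$. We set
\[
w:=\pi+\big(F_0^*(x_2)+k(z)(\iota^*-\iota)(x_2)\big)e_1+G_1(x_1)e_2.
\]
The jumps of $w$ are affine and nonnegative on $Q_1$, and $e(w)=(\iota^*-\iota)(x_2)\,e_1\odot\nabla k$. Hence \eqref{eq:local} holds with $\Psi=0$, and $N$ is at most the number of points of $J_u$ on the two segments.

The first segment lies in $\{x_1>1\}$ and the second in $\{x_2>1\}$. In the flat case one of them therefore misses $\Sigma$, and the other meets it at most once. So $N\le1$.
\end{proof}

\subsubsection{Constructions: one twin plane}
In this case thin plates between neighbouring jumps can bend at little cost. This is the reason for measuring $u-w$ in the weaker sense of \eqref{eq:local}.

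\begin{proof}[Proof of Proposition \ref{prop:local} for $A=e_1\otimes e_1$]
Write $x=(t,y)$ and $u=(u_1,u')$.

{\em Step 1: Approximate form of $u$.} Let $P$ be the primitive of $u_1$ in $t$ with mean zero on $(-R,R)$, and let $\bar u'(y)$ be the mean of $u'$ in $t$. Integrating $\partial_tu_j+\partial_ju_1=2f_{1j}$, $j\ge2$, in $t$ gives $u'+\nabla_yP\approx\bar u'$. By Korn's inequality we may assume $\bar u'\approx0$, after subtracting a rigid motion in the variables $y$. Thus $\nabla_yP\approx-u'$, and in particular $P\in W^{1,p}(Q_R)$.

Korn's inequality on the sections $\{t=\text{const}\}$ gives $u'\approx V(t)+Z(t)y$ with $Z$ skew-symmetric. For fixed $t$ we test $\nabla_yP\approx-V-Zy$ with the divergence-free fields $\omega(|y|)Z'y$, where $Z'$ is skew-symmetric and $\omega$ is a cutoff. This shows $Z\approx0$. By Poincar\'e's inequality on the sections there is $\Phi_0$ such that $\Phi(t,y):=\Phi_0(t)-y\cdot V(t)$ satisfies
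\begin{equation}\label{eq:PPhi}
P\approx\Phi,\qquad\nabla_yP\approx\nabla_y\Phi,\qquad u'\approx-\nabla_y\Phi.
\end{equation}

{\em Step 2: Reduction to finitely many jumps.} Fix a simplex in $\R^{n-1}$ containing $[-2,2]^{n-1}$, and $R$ so large that it lies in $(-R/2,R/2)^{n-1}$. Choose $y_1,\dots,y_n$ in small fixed balls around its vertices, such that the segments $(-R,R)\times\{y_i\}$ are good. The barycentric coordinates $\lambda_i(y)$ with respect to these points are nonnegative on $(-1,1)^{n-1}$. Their coefficients are uniformly bounded, and $\nabla\lambda_2,\dots,\nabla\lambda_n$ are uniformly linearly independent.

On each of the segments, $P$ differs by at most $C\eps$ from a convex piecewise affine function $c_i(t)$, such that $c_i'$ has the same jumps as $u_1(\cdot,y_i)$. Put $\tilde\Phi(t,y):=\sum_i\lambda_i(y)c_i(t)$. Since $\Phi=\sum_i\lambda_i(y)\Phi(t,y_i)$, we have
\begin{equation}\label{eq:tilde}
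\sup_y\big(|\Phi-\tilde\Phi|+|\nabla_y(\Phi-\tilde\Phi)|\big)\approx0.
\end{equation}
We define
\[
w:=(\partial_t\tilde\Phi,-\nabla_y\tilde\Phi),\qquad\Psi:=P-\tilde\Phi.
\]
Then $Ew=\sum_i\lambda_i(y)c_i''A$, so $w$ has the required form, $e(w)=0$ and $N\le C\Hn(J_u\cap Q_R)$. Finally,
\[
q:=u-w-\nabla\Psi=(0,\ u'-\nabla_yP+2\nabla_y\tilde\Phi),
\]
so \eqref{eq:local} follows from \eqref{eq:PPhi} and \eqref{eq:tilde}.

{\em Step 3: The flat case.} Now $c_i(t)=M_i(t-\tau_i)_+$ up to an affine function, with $M_i\ge0$ and $\tau_i=\gamma(y_i)$. We show that the $n$ jumps can be moved to one plane.

For $j=2,\dots,n$ let $\xi_j:=e_1+e_j$. The projection of $\Sigma$ along $\xi_j$ onto $\{t=0\}$ is uniformly bi-Lipschitz. We can therefore choose $y_1$ such that, in addition, all segments
\[
L_j:=\{(\tau_1,y_1)+s\xi_j:|s|<1\}
\]
are good for the functions in \eqref{eq:PPhi}, and $P$ is absolutely continuous on them. By \eqref{eq:tilde}, $\Psi$ and $q$ then have $L^p$ norm at most $C\eps$ on $L_j$.

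On $L_j$ the slice of $u$ has derivative $f\xi_j\cdot\xi_j+M_1\delta_{\{s=0\}}$. Since $\lambda_i$ is affine and $\lambda_i(y_1)=0$ for $i\ge2$, the slice of $w$ has derivative
\[
M_1\delta_{\{s=0\}}+\sum_{i\ge2}M_i(\tau_i-\tau_1)\,\partial_j\lambda_i\ \delta_{\{s=\tau_i-\tau_1\}}.
\]
Take $\phi\in C_c^\infty((-1,1))$ with $\phi=1$ on $(-1/2,1/2)$, and test the identity $(u-w)\cdot\xi_j=\frac{d}{ds}\Psi+q\cdot\xi_j$ on $L_j$ with $\phi'$. We obtain
\[
\Big|\sum_{i\ge2}M_i(\tau_i-\tau_1)\,\partial_j\lambda_i\Big|\le C\eps\qquad\text{for }j=2,\dots,n.
\]
Hence $M_i|\tau_i-\tau_1|\le C\eps$ for all $i$. Replacing $\tau_i$ by $\tau_1$ changes $c_i$ by at most $C\eps$, so \eqref{eq:tilde} and \eqref{eq:local} remain true. The new $w$ jumps only on $\{t=\tau_1\}$, by $\sum_iM_i\lambda_i(y)e_1$.
\end{proof}

\subsubsection{Covering and global approximation}
On a cube $Q_r(x)$, Proposition \ref{prop:local} gives by scaling $w$, $\Psi$ and $q:=u-w-\nabla\Psi$ with
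\begin{equation}\label{eq:scaled}
\|e(w)\|_{L^p}+r^{-1}\|q\|_{L^p}+r^{-2}\|\Psi\|_{L^p}\le C\|e(u)\|_{L^p(Q_{Rr}(x))}
\end{equation}
and $N\le Cr^{1-n}\Hn(J_u\cap Q_{Rr}(x))$. For $\psi\in C_c^\infty(Q_r(x);[0,1])$ we define the correction
\begin{equation}\label{eq:G}
\mathcal G:=\psi(w-u)+\Psi\nabla\psi=-\nabla(\psi\Psi)+2\Psi\nabla\psi-\psi q.
\end{equation}
From the first expression,
\begin{equation}\label{eq:EG}
E\mathcal G=\psi(Ew-Eu)-\nabla\psi\odot q+\Psi D^2\psi.
\end{equation}
Thus $u+\mathcal G$ has singular strain $(1-\psi)E^su+\psi E^sw$ and belongs to $X(U)$. The second expression in \eqref{eq:G} shows that $\mathcal G$ is small as a distribution.

\begin{proposition}\label{prop:int}
Let $U\supset\overline\Omega$ be open, and let $u\in X(U)$ equal $u_0$ near $\overline{\Gamma_D}$. Then $u$ is approximated by regular functions $v_k$ with $\limsup_kS(v_k)\le\Hn(J_u)$.
\end{proposition}
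\begin{proof}
If $A$ is incompatible, then $u\in W^{1,p}_\loc(U)$ and it suffices to mollify $u-u_0$. So let $A$ be compatible.

{\em Step 1: Approximation with $S(v_k)\le C\Hn(J_u)$.} Fix an open set $V$ with $\overline\Omega\subset V\subset\subset U$. For small $r$ let $\psi_y\in C_c^\infty(Q_r(y);[0,1])$, $y\in r\mathbb Z^n$, be a partition of unity with $r|\nabla\psi_y|+r^2|D^2\psi_y|\le C$. We consider those $y$ for which $Q_r(y)$ meets $V$ and $\Hn(J_u\cap Q_{Rr}(y))>0$. For small $r$ these cubes stay away from $\overline{\Gamma_D}$.

Let $l_y$ be a linear map whose strain is the mean of $e(u)$ over $Q_{Rr}(y)$. We apply Proposition \ref{prop:local} to $u-l_y$ on $Q_r(y)$, and add $l_y$ to the result to obtain $w_y$. Let $\mathcal G_y$ be the corresponding correction with cutoff $\psi_y$, and put $u_r:=u+\sum_y\mathcal G_y$. By \eqref{eq:scaled}, \eqref{eq:EG} and finite overlap,
\[
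\|e(u_r)-e(u)\|_{L^p(V)}^p\le C\sum_y\|e(u)-e(l_y)\|_{L^p(Q_{Rr}(y))}^p\to0\qquad\text{as }r\to0.
\]
The limit is clear for continuous strains, and follows by density in general. By \eqref{eq:G}, $u_r\to u$ in distributions. In $V$ we have $E^su_r=\sum_y\psi_yE^sw_y$, so Lemma \ref{lem:Lp} gives $u_r\to u$ in $L^p(\Omega)$.

Let $z_r$ be the sum of all Heaviside terms of the $w_y$, each multiplied by $\psi_y$. Its area is at most
\[
C\sum_y\Hn(J_u\cap Q_{Rr}(y))\le C\Hn(J_u).
\]
The strain of $u_r-z_r$ has no singular part in $V$, so $u_r-z_r\in W^{1,p}_\loc(V)$ by Korn's inequality. Mollifying $u_r-z_r-u_0$ and cutting off away from $\overline\Omega$, we obtain regular approximations.

{\em Step 2: The sharp constant.} Let $\lambda:=\Hn\res J_u$, let $\omega_{n-1}$ be the volume of the unit ball in $\R^{n-1}$, and fix a small $\eta>0$. We use rectifiability and the density theorems in \cite[Chapter 2]{AFP}. For $\lambda$-almost every $x$ and all sufficiently small $r<\eta$, the rescaling of $u$ from $Q_{Rr}(x)\subset\subset U$ to $Q_R$ is $\delta_0$-flat, and
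\begin{gather*}
\lambda(B_r(x))\ge(1-\eta)\omega_{n-1}r^{n-1},\qquad\lambda\big(\overline{B_r(x)}\setminus B_{(1-\eta)r}(x)\big)\le C\eta r^{n-1},\\
\int_{Q_{Rr}(x)}|e(u)|^p\le\eta^{2p+1}r^{n-1}.
\end{gather*}
By the Vitali--Besicovitch theorem, finitely many disjoint closed balls $\overline{B_{r_i}(x_i)}$ of this kind cover $J_u$ up to a set of measure $\eta$. In particular,
\[
\sum_i\omega_{n-1}r_i^{n-1}\le\frac{\lambda(U)}{1-\eta}.
\]
Choose $\psi_i\in C_c^\infty(B_{r_i}(x_i);[0,1])$ equal to one on $B_{(1-\eta)r_i}(x_i)$, with $\eta r_i|\nabla\psi_i|+\eta^2r_i^2|D^2\psi_i|\le C$. Let $w_i$ be given by the flat case of Proposition \ref{prop:local}, let $\mathcal G_i$ be the corresponding correction, and put $u^\eta:=u+\sum_i\mathcal G_i$. For small $\eta$ we still have $u^\eta=u_0$ near $\overline{\Gamma_D}$. By \eqref{eq:scaled} and \eqref{eq:EG},
\[
\|e(u^\eta)-e(u)\|_{L^p(U)}^p\le C\eta^{-2p}\sum_i\int_{Q_{Rr_i}(x_i)}|e(u)|^p\le C\eta\lambda(U).
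\]
Likewise \eqref{eq:G} gives $u^\eta\to u$ in distributions as $\eta\to0$, and hence in $L^p(\Omega)$ by Lemma \ref{lem:Lp}.

Let $z^\eta$ be the sum of the Heaviside terms of the $w_i$, each multiplied by $\psi_i$. There is at most one plate in each ball, so the area of $z^\eta$ is at most $\lambda(U)/(1-\eta)$. The function $u^\eta-z^\eta\in X(U)$ has singular strain $(1-\sum_i\psi_i)E^su$, so its jump set has measure at most $\eta+C\eta\lambda(U)$. We apply Step 1 to $u^\eta-z^\eta$, add $z^\eta$, and let $\eta\to0$.
\end{proof}

It remains to make room near the boundary.

\begin{lemma}\label{lem:transl}
Every $u\in\calA_0\cap L^p(\Omega)$ is approximated by functions $u_k\in X(U_k)$, with $U_k\supset\overline\Omega$ open, such that $u_k=u_0$ near $\overline{\Gamma_D}$ and $\limsup_k\Hn(J_{u_k})\le\Hn(J_u)$.
\end{lemma}
\begin{proof}
Cover $\partial\Omega$ by open sets $O_1,\dots,O_M$ with vectors $d_i$ as in \eqref{eq:geom}, and put $O_0:=\Omega$, $d_0:=0$. Let $\lambda:=\Hn\res J_u$ and $\eta>0$. Choose disjoint compact sets $K_i\subset O_i$ with $\lambda(\overline\Omega\setminus\bigcup_iK_i)<\eta$. The sets $O_i\setminus\bigcup_{j\ne i}K_j$ still cover $\overline\Omega$. A subordinate smooth partition of unity $(\psi_i)$ near $\overline\Omega$ satisfies
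\[
\sum_i\lambda(\supp\psi_i)\le\Hn(J_u)+(M+1)\eta.
\]
With $\tilde u:=u-u_0\in L^p(\Omega')$ we set
\[
u_t:=u_0+\sum_i\psi_i\,\tilde u(\cdot+td_i).
\]
By \eqref{eq:geom}, for small $t$ this function is defined in a neighbourhood $U_t$ of $\overline\Omega$ and equals $u_0$ near $\overline{\Gamma_D}$. Since $\psi_i\ge0$, it belongs to $X(U_t)$. Continuity of translations in $L^p$ and $\sum_i\nabla\psi_i=0$ show that $u_t$ approximates $u$ as $t\to0$. Finally,
\[
\limsup_{t\to0}\Hn(J_{u_t})\le\limsup_{t\to0}\sum_i\lambda(\supp\psi_i+td_i)\le\sum_i\lambda(\supp\psi_i).
\]
A diagonal sequence with $\eta\to0$ concludes the proof.
\end{proof}

\section{The frame-indifferent model}\label{sec:nl}
\begin{proof}[Proof of Theorem \ref{th:nonlin}]
We mostly omit the index $k$.

{\em Step 1: Compactness and lower bound.} Let $F_{\theta,\kappa}(u)\le C$, and put $G:=I+\kappa\theta\nabla u$. In $\Omega$ we select measurably a closest point of $K_\kappa$ and write
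\[
G=\mathsf R(I+\kappa\chi\,a\otimes b)+\kappa\theta\tilde f,\qquad\mathsf R\in SO(n),\quad\chi\in\{0,1\}.
\]
The elastic energy equals $\int_\Omega|\tilde f|^2$. Since $I\in K_\kappa$, we have $\kappa\theta|\tilde f|\le|G-I|$, and so $|\mathsf R-I|\le2|G-I|+\kappa\chi$. Using $|\sym(\mathsf R-I)|\le\frac12|\mathsf R-I|^2$ we obtain
\begin{equation}\label{eq:nl}
e(u)=\theta^{-1}\chi A+\sym\tilde f+q,\qquad|q|\le\frac C{\kappa\theta}\big(|G-I|^2+\kappa^2\chi\big).
\end{equation}
The rigidity estimate of \cite{FJM} states that the $L^2(\Omega)$ distance of the gradient $G$ from some constant rotation is at most $C\|\dist(G,SO(n))\|_{L^2(\Omega)}$. Here $\dist(G,SO(n))\le\kappa\theta|\tilde f|+\kappa\chi$, and the mean of $G$ is $I+O(\kappa\theta)$ by the boundary condition. With $m:=\theta^{-1}\int_\Omega\chi$ this gives
\[
\|G-I\|_{L^2(\Omega)}^2\le C\kappa^2\theta(\theta+m),\qquad\|q\|_{L^1(\Omega)}\le C\kappa(\theta+m).
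\]
Integrating \eqref{eq:nl} over $\Omega$ yields $m\le C+C\kappa m$. Hence $m$ is bounded for small $\kappa$, and $q_k\to0$ in $L^1(\Omega)$. The sequence $u_k$ is thus bounded in $BD(\Omega)$ and precompact in $L^1(\Omega)$. Proposition \ref{prop:lb} with $U=\Omega'$, and with $f_k=\sym\tilde f_k$ in $\Omega$ and $f_k=e(u_0)$ outside, gives the lower bound.

{\em Step 2: Upper bound.} We first identify the second twin. Put
\[
\hat a:=a+\frac\kappa2b,\qquad\nu_\kappa:=\frac{\hat a}{|\hat a|},\qquad c_\kappa:=|\hat a|b-\frac\kappa2\nu_\kappa.
\]
Then $|c_\kappa|=|\hat a-\frac\kappa2b|=1$, and $(c_\kappa,\nu_\kappa)\to(b,a)$ as $\kappa\to0$. Both $B=I+\kappa a\otimes b$ and $B=I+\kappa c_\kappa\otimes\nu_\kappa$ satisfy $B^TB=I+2\kappa\,\hat a\odot b$, and $\det B>0$ for small $\kappa$. So both belong to $K_\kappa$.

By Lemma \ref{lem:Lp} and Theorem \ref{th:dens} it suffices to consider a regular $v$ with disjoint plates. We apply Proposition \ref{prop:rec}, keeping the pairs $(a,b)$ and replacing the pairs $(b,a)$ by $(c_\kappa,\nu_\kappa)$. By (b), $\dist(I+\kappa\theta\nabla u_k,K_\kappa)\le C\kappa\theta$ in $\Lambda^k$, which has measure $O(\theta)$. Outside $\Lambda^k$ this distance is at most $\kappa\theta|e(u_k)|+C\kappa^2\theta^2$. With (a) and (c) we conclude that
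\[
\limsup_kF_{\theta_k,\kappa_k}(u_k)\le\int_\Omega|e(v)|^2\,dx+2\sigma S(v).\qedhere
\]
\end{proof}

\end{document}
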